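# Existence and stability of interwire polar soliton molecules at any wire separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two dipolar condensates held in parallel wires, with opposite dipole moments, bind into a stable soliton molecule. For the coupled nonlocal Gross–Pitaevskii equations we prove that an orbitally stable molecule exists at every wire separation $\lambda$ and for all atom numbers when the net intrawire interaction is attractive. Otherwise, binding sets in at a positive critical atom number. For attractive contact interactions this number lies strictly below the soliton threshold of one wire. For narrow solitons we also prove that the molecule is unique up to symmetries, and we obtain its bond length, binding energy and vibration frequency with controlled errors.

## I. Introduction

The dipole–dipole interaction (DDI) lets solitons of a Bose–Einstein condensate act on each other without overlapping [1]. In a single tube, its competition with the contact interaction produces bound pairs of bright solitons, which have been studied numerically and variationally [2,3].

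The same force couples solitons in disconnected traps [4]. For parallel dipoles in two tubes, Łakomy, Nath and Santos [5] computed the dimer and its excitations. They also found, with a Gaussian ansatz, that it survives beyond the stability boundary of one soliton. Binding is less evident for antiparallel dipoles, because the interwire potential is then repulsive on average. Two single particles bind only above a finite coupling [6], although antiparallel bilayers can form a self-bound liquid [7].

Soliton molecules in the antiparallel biwire were proposed by Elhadj, Boudjemâa and Al-Khawaja [8]. From simulations at a few parameter values, they reported a stable molecule at $\lambda=1$ and fusion at smaller separation. For $\lambda\ge2$ they reported break-up, which they ascribed to a roton instability. Existence theorems for coupled equations such as [9,10] assume attractive couplings and do not apply. Here the intrawire DDI is repulsive and the interwire potential has a positive Fourier transform.

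In this paper we treat the model of Ref. [8] without any ansatz. We show that it has no critical wire separation when the net intrawire interaction is attractive. In particular, a stable molecule exists where break-up was reported. Molecules also exist where neither wire alone has a ground-state soliton. We then establish the uniqueness, structure and vibrational spectrum of dimers made of narrow solitons.

## II. Model

The condensates in the wires $j=\pm1$ have densities $\rho_j=|\psi_j|^2$ and populations $N_j=\int\rho_j\,dx$. In transverse oscillator units they obey

$$
i\partial_t\psi_j=\Big[-\tfrac12\partial_x^2-g\rho_j+U*\rho_j+W*\rho_{-j}\Big]\psi_j , \tag{1}
$$

where $g>0$ means contact attraction. The kinetic term is normalized as in the energy functional of Ref. [8]. Dropping the factor $\frac12$ amounts to rescaling time and halving all couplings.

For dipolar strength $g_d>0$, the interwire potential is

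$$
W(x)=\frac{g_d}{\lambda^3}\,w\Big(\frac x\lambda\Big),\qquad w(s)=\frac{2-s^2}{(1+s^2)^{5/2}} . \tag{2}
$$

One has $\int w=2$ and $w'=3s(s^2-4)(1+s^2)^{-7/2}$. Thus $W$ has its maximum $2g_d/\lambda^3$ at the origin and its minimum $-W_0$ at $x=\pm2\lambda$, with

$$
W_0=\frac{2g_d}{5^{5/2}\lambda^3},\qquad w''(2)=\frac{24}{5^{7/2}} .
$$

The intrawire potential of Refs. [2,8] is

$$
U(x)=\frac{g_d\,\delta^3}{(x^2+\delta^2)^{3/2}},\qquad \delta=\pi^{-1/2}. \tag{3}
$$

We only assume that $U$ is even, bounded and nonnegative, and that $|x|^3U\to\kappa g_d$ at infinity with $0\le\kappa\le1$. This includes the transversally averaged DDI [11], with its contact part absorbed in $g$. We write $U_0=\int U$, which equals $2\delta g_d$ for Eq. (3).

The energy is $E=\sum_j(T_j+A_j)+C$, where

$$
T_j=\frac12\int|\psi_j'|^2,\quad A_j=\frac12\int\rho_j\,(U*\rho_j-g\rho_j),\quad C=\int\rho_1\,(W*\rho_{-1}). \tag{4}
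$$

Since $\|\rho_j\|_\infty\le\sqrt{2N_jT_j}$, the energy and populations bound the $H^1$ norm. Equation (1) is therefore globally well posed in $H^1$, with $E$ and $N_j$ conserved [12].

Let $I(N_1,N_{-1})$ be the infimum of $E$ over states with populations at most $N_j$. Requiring equality gives the same value, because spare atoms can be put in a distant dilute cloud. The function $I$ is continuous, symmetric, nonpositive and nonincreasing. The single-wire energy is $e(N)=I(N,0)$, and the binding energy is

$$
B=e(N_1)+e(N_{-1})-I(N_1,N_{-1})\ge0 .
$$

We say that a *stable molecule* with populations $(N_1,N_{-1})$ exists if $B>0$, there are minimizers with exactly these populations, and their set is orbitally stable. The last condition means that solutions starting sufficiently near the set in $H^1$ stay within any prescribed distance of it for all time. By the Cazenave–Lions argument [13], it holds if every minimizing sequence has a subsequence that converges in $H^1$ after translation.

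The thresholds of one wire and of the biwire are

$$
N_s=\inf\{N:e(N)<0\},\qquad N_c=\inf\{N:I(N,N)<0\}\le N_s .
$$

## III. Stability of the bound state

**Result 1.** Let $g_d>0$ and $\lambda>0$ be arbitrary.

(a) If $g>U_0$, a stable molecule exists for all $N_1,N_{-1}>0$. In particular $N_c=0$.

(b) For any real $g$, a stable molecule with populations $(N,N')$, for some $0<N'\le N$, exists if and only if $N>N_c$. One can take $N'=N$ if, in addition,

$$
\lambda\ge\tfrac23Ng_d\qquad\text{or}\qquad I(N,N)\le e(N)-\tfrac12N^2W_0 . \tag{5}
$$

(c) If $g\le U_0$, then $N_c>0$. If $0<g\le U_0$, then $N_c<N_s<\infty$. If $g\le0$, then $N_s=\infty$, yet for every $N$ a stable molecule with populations $(N,N)$ exists when $\lambda$ is small enough.

The proof shows that any splitting into distant clusters can be improved. We either transfer atoms between the clusters or, as in binding proofs for ordinary molecules [14], use their long-range attraction.

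### Splitting into clusters

We use the profile decomposition [15]. A bounded sequence in $H^1(\mathbb R)$ has a subsequence that can be written, for each $M$, as $\sum_{k\le M}\phi^k(x-x_n^k)+R_n^M$. The centers diverge from one another, and $\limsup_n\|R_n^M\|_4\to0$ as $M\to\infty$. Populations and kinetic energies are asymptotically additive. For two components, we apply this to each and merge centers that remain at bounded distance.

Since $U$ and $W$ are integrable, the interaction energy is continuous in $L^4$ and is also asymptotically additive. A minimizing sequence thus yields an at most countable family of nonzero clusters $\phi^k$ with

$$
\sum_kN_j^k\le N_j,\qquad \sum_kE[\phi^k]\le I .
$$

Any family obeying the population constraints has total energy at least $I$, because its members can be placed far apart. Our family is therefore optimal.

If it consists of one cluster holding all the atoms, the translated sequence converges in $L^2$, hence in $L^4$. Convergence of the energy then gives convergence in $H^1$. This is the case we must establish.

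By optimality, all clusters are stationary solutions of Eq. (1) with common chemical potentials $\mu_j\le0$. Moreover $\mu_j=0$ unless wire $j$ is full, meaning $\sum_kN_j^k=N_j$. The stationary equations give

$$
\mu_jN_j^k=T_j^k+2A_j^k+C^k . \tag{6}
$$

Summing over $j$ shows that each cluster has negative interaction energy, $P^k=A_1^k+A_{-1}^k+C^k<0$.

Now multiply $\rho_j^k$ by $1+\tau\sigma_j^k$, with finitely many nonzero $\sigma_j^k$. The energy changes by exactly

$$
\tau\sum_{j,k}\mu_j\sigma_j^kN_j^k+\tau^2\sum_k\Big[\sum_jA_j^k(\sigma_j^k)^2+C^k\sigma_1^k\sigma_{-1}^k\Big]. \tag{7}
$$

Call $\sigma$ *neutral* if it preserves both total populations, or preserves one while the other wire has $\mu_j=0$. The linear term then vanishes, and small $\tau$ of at least one sign respects the constraints. Hence the quadratic term cannot be negative for a neutral $\sigma$.

For a single wire, $A^k=P^k<0$. A nonempty optimal family is therefore one soliton, with $\mu<0$ and with all the atoms. The family is nonempty whenever $e(N)<0$.

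### Interaction of distant clusters

A component with $\mu_j<0$ decays exponentially, since its mean-field potential vanishes at infinity. Take two such clusters, with populations $(a,b)$ and $(a',b')$. Cut each off smoothly at radius $\sqrt R$, which costs $o(R^{-3})$, and place them a distance $R$ apart. Their interaction energy is

$$
\frac{g_d}{R^3}\big[\kappa(aa'+bb')-ab'-a'b+o(1)\big]\le\frac{g_d}{R^3}\big[(a-b)(a'-b')+o(1)\big]. \tag{8}
$$

In particular, $B>0$ whenever each wire separately has a ground-state soliton.

### Proof of (a)

Young's inequality gives $A_j\le-\frac12(g-U_0)\int\rho_j^2$. A profile of large width $\ell$ has $T_j\propto\ell^{-2}$ and $\int\rho_j^2\propto\ell^{-1}$. So $e(N)<0$ for all $N$, and $B>0$ by Eq. (8).

Apply Eq. (7) with $\sigma$ acting on one wire only. Since $A_j^k<0$ for every nonzero component, each wire occupies at most one cluster, and it is full if occupied. An empty wire, or two wires in different clusters, would give $I\ge e(N_1)+e(N_{-1})$. This contradicts $B>0$, so one cluster holds all the atoms.

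### Proof of (b)

If $N\le N_c$, then $I(N,N')=0$ for all $N'\le N$, and there is no binding.

Let $N>N_c$, so that $I=I(N,N)<0$. Suppose that an optimal family has at least two clusters. For $\sigma_1^k=\sigma_{-1}^k=\sigma^k$, the quadratic term in Eq. (7) is $\sum_kP^k(\sigma^k)^2<0$. A nonzero neutral $\sigma$ of this form exists if some $\mu_j=0$, or if the population vectors of the clusters are linearly dependent. Both cases are therefore excluded.

There remain exactly two exponentially decaying clusters, with populations $(a,b)$ and $(N-a,N-b)$ and $a\ne b$. The last bracket in Eq. (8) then tends to $-(a-b)^2<0$, which contradicts optimality.

So there is exactly one cluster. At least one wire is full, because Eq. (6) gives $\sum_j\mu_jN_j^1=2I-\sum_jT_j<0$.

Let $N'$ be the smallest number with $I(N,N')=I$. If $e(N)=0$, the binding energy at $(N,N')$ is $-I>0$. If $e(N)<0$, Eq. (8) gives $I<2e(N)\le e(N)+e(N')$. Thus $B>0$ in both cases, which also forces $N'>0$.

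A minimizing sequence for $(N,N')$ is also one for $(N,N)$. It therefore yields one cluster with $N$ atoms in some wire. By symmetry and the minimality of $N'$, this cluster has populations exactly $(N,N')$. This proves existence and stability.

It remains to show that Eq. (5) excludes $N'<N$. In that case $\mu_{-1}=0$, and eliminating $A_{-1}$ with Eq. (6) gives

$$
I=T_1+A_1+\tfrac12(T_{-1}+C)\ge e(N)+\tfrac12(T_{-1}+C). \tag{9}
$$

Since $T_{-1}+C>-N^2W_0$, this contradicts the second condition in Eq. (5).

For the first condition, put $z=(1+s^2)^{-1/2}$. Then $w=3z^5-z^3$, and direct differentiation gives

$$
(-\partial_s^2+3w)\,e^{-2z}=z^3\,(1-4z+3z^2+4z^3)\,e^{-2z}.
$$

The cubic is clearly positive for $0<z\le\frac14$. It equals $(1-2z)^2+z^2(4z-1)$, so it is also positive for $z>\frac14$. A positive supersolution implies $-\partial_s^2+3w\ge0$. Hence $-\frac12\partial_x^2+NW\ge0$ whenever $2Ng_d/\lambda\le3$.

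Averaging translates of this operator with weight $\rho_1/N$ yields $T_{-1}+C\ge0$. Equation (9) then gives $I\ge e(N)\ge I/2$, which is impossible for $I<0$.

### Proof of (c)

Let $\Gamma_{ij}(y)=\int\rho_i(x)\rho_j(x-y)\,dx$. For populations at most $N$,

$$
|\Gamma_{ij}(y)-\Gamma_{ij}(0)|\le|y|\,\|\rho_i\|_\infty\|\rho_j'\|_1\le4N|y|\sqrt{T_iT_j}.
$$

If $g\le U_0$, the terms containing $\Gamma_{ij}(0)$ contribute nonnegatively to $E$. Therefore

$$
E\ge(T_1+T_{-1})\Big[1-2N\int|y|\,(U+|W|)\,dy\Big],
$$

and $N_c>0$.

Let $0<g\le U_0$. The sech soliton gives $e(N)\le-g^2N^3/24+\frac12N^2\sup U$, so $N_s<\infty$. In one wire we also have $\Gamma(0)-\Gamma(y)\le\frac12y^2\|\rho'\|_2^2\le4y^2T\sqrt{2NT}$. Consequently

$$
A\ge-2T\int U(y)\min\big(N|y|,\;y^2\sqrt{2NT}\big)\,dy .
$$

The integral tends to zero with $T$, by dominated convergence. The ground states with $N\downarrow N_s$ have $T+A<0$, so their $T$ stays bounded away from zero. The same is true of $\frac g2\int\rho^2>T$.

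After normalization, these states form a minimizing sequence at $N_s$ that does not vanish in $L^4$. A ground-state soliton thus exists at $N_s$ itself. Equation (8) gives $I(N_s,N_s)<0$, and continuity gives $N_c<N_s$.

For $g\le0$ we have $A_j\ge0$, so $e\equiv0$. Take two packets of width $\epsilon\lambda$ at distance $2\lambda$. For a fixed small $\epsilon$ they have $C\le-\frac34N^2W_0$, which is of order $\lambda^{-3}$. Meanwhile $T_j=O(\lambda^{-2})$ and $A_j=O(\lambda^{-1})$. The second condition in Eq. (5) therefore holds for small $\lambda$. ∎

### Consequences for the dynamics

Dissociation is also excluded far from the ground state. Any solution with $\varepsilon=e(N_1)+e(N_{-1})-E>0$ has $C(t)\le-\varepsilon$ at all times. Since $W\ge-g_d/|x|^3$, a fraction of at least $\varepsilon/(2W_0N_1N_{-1})$ of the interwire pairs always lies in the range

$$
\sqrt2\,\lambda<|x-x'|<\big(2g_dN_1N_{-1}/\varepsilon\big)^{1/3}.
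$$

Nor can the two density profiles ever coincide. That would make $C$ positive, because the Fourier transform of $W$ is $g_dk^2[K_0(\lambda|k|)+K_2(\lambda|k|)]>0$ [8].

The dipolar simulations of Ref. [8] have $g=7.9$ and $U_0<1.6$, so they all fall under (a). This remains true if their equation is read with the single kernel $U+W$ acting on the total density. The proof of (a) then needs only the attractive tail and $g>\int|U+W|$, which their parameters satisfy because $\int|w|<2.4$.

The break-up reported at $\lambda=2$ is therefore not an instability of the ground state. It may reflect the initial state, since narrow solitons released closer than $\sqrt2\lambda$ have enough energy to escape.

## IV. Dimer soliton molecules

We now take $g>0$ and $N_1=N_{-1}=N$, and denote by $\Delta$ the difference of the two centers of mass. We assume that $U$ is $C^2$ for $x>0$, and define

$$
\Lambda=\sup U+\frac{2g_d}{\lambda^3}+W_0,\qquad G=\sup_{x>0}\big(2|U'|+x|U''|\big),\qquad \nu=\frac1{gN\lambda}.
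$$

The parameter $\nu$ compares the soliton width with the wire separation.

**Result 2.** There is an absolute constant $\nu_0>0$ such that the following holds whenever

$$
g^2N\ge144\Lambda,\qquad g^3N^2\ge256G,\qquad \nu\le\nu_0 . \tag{10}
$$

The ground state is unique up to translation, two constant phases and reflection, and it is orbitally stable. After centering, $\rho_{-1}(x)=\rho_1(-x)$. Exactly one nonzero Bogoliubov frequency $\Omega$ lies below $(gN)^2/64$, and

$$
|\Delta|=2\lambda\,[1+O(\nu^2)],\quad B=\frac{2g_dN^2}{5^{5/2}\lambda^3}[1+O(\nu^2)],\quad \Omega^2=\frac{48\,g_dN}{5^{7/2}\lambda^5}[1+O(\nu^2)]. \tag{11}
$$

All implied constants are absolute.

For Eq. (3) one has $G<2.1\,g_d/\delta$. Conditions (10) then hold at any fixed couplings and separation once $N$ is large. For $g=7.9$ and $g_d=0.4$, the first two hold for all $N\ge1$ and $\lambda\ge3$.

In the proof we set $N=1$ by absorbing $N$ into $g$, $U$ and $W$. We have $e(1)\le-g^2/24+\Lambda/2<-W_0$ and $I\le2e(1)$. Result 1(b) thus gives a stable molecule with equal populations. The moduli $u_j$ of any ground state also minimize $E$. They are therefore smooth and strictly positive, and the phases are constant.

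### The mass coordinate

In each wire let $m=\int_{-\infty}^x\rho_j\in(0,1)$. Let $X_j(m)$ be the position and $r_j(m)$ the density, so that $X_j'=1/r_j$. Then $T_j=\frac18\int r_j'^2\,dm$, a known representation of the Fisher information [16]. With $q=m(1-m)$, completing the square gives

$$
T_j-\frac g2\int\rho_j^2\,dx=-\frac{g^2}{24}+\frac18\int_0^1(r_j'-gq')^2\,dm . \tag{12}
$$

The sech soliton is $r_j=gq$, and the local part of the energy is a convex quadratic function of $r_j$. We will show that this convexity dominates the dipolar terms. Related uniqueness arguments, with other interpolations, appear in Refs. [17–19].

We need two inequalities on $(0,1)$:

$$
\int\frac{\eta^2}{q^2}\le4\int\eta'^2\quad(\eta\in H^1_0),\qquad\quad \int f^2\le4\int q^2f'^2\quad\Big(\int f=0\Big). \tag{13}
$$

The first is Hardy's inequality, which follows from $-(\sqrt q)''=\sqrt q/(4q^2)$. For the second, write $\int f^2=-\int Ff'$ with $F=\int_0^mf$, and apply the Cauchy–Schwarz inequality and the first bound to $F$.

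### A lower bound on the density

We claim that every ground state satisfies

$$
r_j\ge gq/2 . \tag{14}
$$

Drop the index $j$ and put $d=r-gq$. Replacing this component by a sech soliton cannot lower $E$, and it raises the dipolar terms by at most $\Lambda$. Hence

$$
\|d'\|_2^2\le8\Lambda\le g^2/18 . \tag{15}
$$

Since $|d|\le\sqrt q\,\|d'\|_2$, the claim follows on $[\frac13,\frac23]$, where $q\ge\frac29$.

For the tails, write the stationary equation as $u''=2(h-gu^2)u$. Here $h=U*\rho_j+W*\rho_{-j}-\mu_j$ varies by at most $\Lambda$. Multiplying by $u$ and integrating gives

$$
\int h\rho\,dx=g\int\rho^2dx-T=\frac{g^2}8+\frac g2\int d\,dm-\frac18\|d'\|_2^2 .
$$

Using $|\int d|\le\|d'\|_2/\sqrt{12}$ and Eq. (15), we find that everywhere

$$
8h\ge g^2\Big(\frac89-\frac2{\sqrt{54}}\Big)>c^2,\qquad c=g\sqrt{11/18}.
$$

Near $x=-\infty$ we then have $u''>0$, and so $u'>0$. While $u'>0$, integrating $(u'^2+gu^4)'=2h(u^2)'$ gives $(dr/dm)^2>c^2-4gr$. Thus $r$ rises at least to $c^2/4g=11g/72$. On this stretch $r\ge cm-gm^2$, which exceeds $gq/2$ for $m\le\frac13$.

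Suppose that $r$ later fell below $g/9$ at some $m\le\frac13$. It would lose more than $g/24$ over an interval of some length $\ell$ on which $q'\ge\frac13$. Then

$$
\|d'\|_2^2>\frac{g^2}{\ell}\Big(\frac1{24}+\frac\ell3\Big)^2\ge\frac{g^2}{18},
$$

contrary to Eq. (15). Hence $r\ge g/9\ge gq/2$ on the rest of $(0,\frac13]$. The right tail is treated in the same way, which proves Eq. (14). The argument also applies to single-wire ground states.

### Bond length and binding energy

Let $\tilde X_j=X_j-\int X_j\,dm$. For any state obeying Eq. (14), Eq. (13) gives $\int\tilde X_j^2\le16/g^2$.

Write $s=\Delta/\lambda$ and $Y=[\tilde X_1(m)-\tilde X_{-1}(m')]/\lambda$, and let $\langle\cdot\rangle$ denote integration over $m$ and $m'$. Then $C=g_d\lambda^{-3}\langle w(s+Y)\rangle$, with $\langle Y\rangle=0$ and $\langle Y^2\rangle\le32\nu^2$. Taylor's formula gives

$$
\langle w^{(n)}(s+Y)\rangle=w^{(n)}(s)+O(\nu^2),\qquad n=0,1,2. \tag{16}
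$$

A ground state is optimal under rigid shifts of one component, so $w(s)\le w(2)+O(\nu^2)$. This places $|s|$ near 2. The force balance $\langle w'(s+Y)\rangle=0$, together with $w''(2)>0$, then gives $|s|=2+O(\nu^2)$.

The bound $C\ge-W_0$ gives $B\le W_0$. Two single-wire ground states at distance $2\lambda$ give $B\ge W_0[1-O(\nu^2)]$. This proves the first two formulas in Eq. (11).

### Uniqueness

Up to translation, a nonnegative state is determined by $(r_1,r_{-1},\Delta)$ with $r_j\in H_0^1(0,1)$. All ground states with $\Delta>0$ lie in the convex set defined by Eq. (14) and the bound on $|s-2|$ just obtained.

Consider a segment $(r_j+\tau\eta_j,\ \Delta+\tau\alpha)$ in this set, and let dots denote $\tau$ derivatives. The first and second $\tau$ derivatives of $\tilde X_j$, called $\xi_j$ and $\zeta_j$, have zero mean and satisfy

$$
\xi_j'=-\eta_j/r_j^2,\qquad \zeta_j'=2\eta_j^2/r_j^3 .
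$$

Put $H=\sum_j\int\eta_j^2/q^2$. Equations (13) and (14) give

$$
\|\xi\|^2=\sum_j\int\xi_j^2\le\frac{64H}{g^4},\qquad \frac12\sum_j\int|\zeta_j|\le\sum_j\int q\,\zeta_j'\le\frac{16H}{g^3}. \tag{17}
$$

The underlying pointwise bounds are uniform in $\tau$, which justifies differentiating under the integrals. There are three contributions to $\ddot E$.

*Local terms.* By Eqs. (12) and (13), these contribute $\frac14\sum_j\int\eta_j'^2\ge H/16$.

*Intrawire DDI.* In each wire its energy is $\iint_{m'<m}U(y)$, where $y=\int_{m'}^m r_j^{-1}$. The Cauchy–Schwarz inequality gives $\dot y^2\le y\ddot y/2$, so

$$
|U''\dot y^2+U'\ddot y|\le G\ddot y/2 .
$$

Since $\iint_{m'<m}\ddot y=\int q\zeta_j'$, the total contribution is at least $-8GH/g^3\ge-H/32$.

*Interwire DDI.* Let $\gamma=g_d/\lambda^5$. Conditions (10) imply $\gamma\le g^4\nu^2$ and $\gamma\lambda\le g^3\nu$. By Eq. (17),

$$
\begin{aligned}
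\ddot C&=\gamma\big\langle w''\,(\alpha+\xi_1-\xi_{-1})^2\big\rangle+\gamma\lambda\big\langle w'\,(\zeta_1-\zeta_{-1})\big\rangle\\
&=\gamma\langle w''\rangle\alpha^2+O\big(\nu|\alpha|\sqrt{\gamma H}\big)+O(\nu H).
\end{aligned}
$$

For small $\nu_0$, the two errors together are at most $H/64+O(\nu^2)\gamma\alpha^2$.

Adding the three contributions and using Eq. (16), we obtain

$$
\ddot E\ge\gamma\,[w''(2)-O(\nu^2)]\,\alpha^2+\frac H{64}. \tag{18}
$$

The energy is strictly convex, so there is only one ground state with $\Delta>0$. Exchanging the wires and reflecting $x$ preserves both $E$ and $\Delta$, which gives $\rho_{-1}(x)=\rho_1(-x)$. The orbits with $\Delta>0$ and $\Delta<0$ are a positive $H^1$ distance apart, so each is stable by itself.

### Vibrations

Setting $\psi_j=(u_j+f_j+iv_j)e^{-i\mu_jt}$ and linearizing Eq. (1) gives

$$
\partial_tf=\tfrac12D^\dagger Dv,\qquad \partial_tv=-L_+f .
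$$

Here $D=\partial_x-u_j'/u_j$ acts in each wire, and $2L_+$ is the Hessian of $E-\sum_j\mu_jN_j$ in real directions. The operator $D$ annihilates only the two phase modes. The nonzero squared frequencies are therefore the nonzero spectrum of $\mathcal L=\frac12DL_+D^\dagger$, a self-adjoint operator with form domain $H^2$.

Functions $u_j\chi_j$, with $\chi_j$ smooth and constant near each infinity, are dense in this domain. Displacing the atoms by $\chi_j$ changes $u_j$ to first order by

$$
f_j=-\frac{(\rho_j\chi_j)'}{2u_j}=\tfrac12D^\dagger(u_j\chi_j).
$$

The quadratic form of $\mathcal L$ on $u\chi$ thus equals $2(f,L_+f)$. Because the ground state is stationary, this is $\ddot E$ along any population-preserving path with that tangent. We use the segment with $\eta_j=-r_j^2\,\partial_m\chi_j$, for which Eqs. (17) and (18) hold at $\tau=0$.

Decompose $\chi_j=\beta+j\alpha/2+\xi_j$, with $\int\xi_j\,dm=0$. Then

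$$
\|u\chi\|^2=2\beta^2+\frac{\alpha^2}2+\|\xi\|^2,\qquad (u\chi,\mathcal L\,u\chi)\ge\gamma[w''(2)-O(\nu^2)]\alpha^2+\frac{g^4}{64^2}\|\xi\|^2 .
$$

For $\xi=0$ the form equals $\gamma\langle w''\rangle\alpha^2$. By the min–max principle, the spectrum below $g^4/64^2$ consists of the translation mode at zero and one simple eigenvalue,

$$
\Omega^2=2\gamma\,w''(2)\,[1+O(\nu^2)].
$$

Restoring $N$ completes the proof. ∎

## V. Conclusion

We have proved that, with a net attractive intrawire interaction, the antiparallel biwire supports a stable soliton molecule at every wire separation. Moving the wires apart weakens the bond but never removes it. With weaker contact attraction, the molecule appears at a strictly smaller atom number than the soliton of one wire.

For narrow solitons the molecule is unique and has one soft vibration. In physical units, for particles of mass $M$ and dipole moment $d$, Eq. (11) gives

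$$
|\Delta|\simeq2\lambda,\qquad B\simeq0.036\,\frac{N^2d^2}{\lambda^3},\qquad \Omega\simeq0.41\sqrt{\frac{Nd^2}{M\lambda^5}} .
$$

These leading terms do not depend on the scattering length, which offers a direct experimental test.

The results concern the one-dimensional mean-field model. That model is quantitatively reliable only when $\lambda$ and the soliton width exceed the transverse confinement length. We have not computed $\nu_0$, so at the separations simulated in Ref. [8] we claim existence and stability but not uniqueness. For $g\le U_0$, it remains open whether the ground state can shed atoms from one wire when both conditions in Eq. (5) fail.
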